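\documentclass[12pt,a4paper]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\half}{\left(\frac12\right)}

\begin{document}
\title{Guillera's series for $48/\pi^2$ from Wallis's formula}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Hypergeometric series; lattice paths; Ramanujan-like series for $1/\pi^2$}

\begin{abstract}
We prove Guillera's series of rate $27/64$ for $1/\pi^2$ by hand, comparing two finite paths in a cube and applying Wallis's formula. Another pair of paths gives his identity among three series.
\end{abstract}

\maketitle

\section{The method of paths}
We write $z!=\Gamma(z+1)$ and $(a)_z=\Gamma(a+z)/\Gamma(a)$. For real $i,j,k\geq 0$, not all zero, consider the symmetric function
\begin{equation}\label{defT}
T(i,j,k)=\frac{\half_i^2\half_j^2\half_k^2\,(i+j+k-1)!}{i!\,j!\,k!\,(i+j)!\,(j+k)!\,(k+i)!}.
\end{equation}
With $s=i+j+k$, it satisfies
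\begin{equation}\label{ratio}
\frac{T(i+1,j,k)}{T(i,j,k)}=\frac{\left(i+\frac12\right)^2 s}{(i+1)(i+j+1)(i+k+1)},
\end{equation}
and likewise in the other two variables.

A \emph{step} from $(i,j,k)$ adds $1$ to one coordinate. If $u$ and $v$ are the two coordinates that stay fixed, the \emph{weight} of the step is
\[
uv(u+v)\,T(i,j,k).
\]
Steps from the origin are given weight $0$, so every step inside a coordinate plane has weight $0$. A \emph{path} is a sequence of consecutive steps, and its weight is the sum of their weights.

Starting from $(i,j,k)$ with $k>0$, raise first $i$ and then $j$. By (\ref{ratio}), the two steps together weigh
\begin{align}
jk(j+k)\,T(i,j,k)&+(i+1)k(i+k+1)\,T(i+1,j,k) \nonumber\\
&=k\,T(i,j,k)\left( j(s-i)+\frac{\left(i+\frac12\right)^2 s}{i+j+1}\right) \nonumber\\
&=k\,T(i,j,k)\left( \frac{i^2+ij+j^2+i+j+\frac14}{i+j+1}\,s-ij\right). \label{square}
\end{align}
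This is symmetric in $i$ and $j$, so the opposite order has the same weight. If $k=0$, both orders weigh $0$. Since $T$ is symmetric, the same holds for any two coordinates. Two paths with the same endpoints differ by exchanges of consecutive steps, and so \emph{the weight of a path depends only on its endpoints}.

\section{The series for $48/\pi^2$}
Let $N$ be a positive integer. We go from $(0,0,0)$ to $(N,N,N)$ in two ways.

The first path follows the diagonal, raising the three coordinates in turn. Put
\[
a_n=\frac{\half_n^6\,(3n)!}{n!^3\,(2n)!^3}
=\left(\frac{27}{64}\right)^n\frac{\half_n^3\left(\frac13\right)_n\left(\frac23\right)_n}{(1)_n^5},
\]
where the two forms agree because $(2n)!=4^n\half_n n!$ and $(3n)!=27^n\left(\frac13\right)_n\left(\frac23\right)_n n!$. From (\ref{defT}) and (\ref{ratio}) we have $T(n,n,n)=a_n/(3n)$ for $n>0$, and
\[
T(n+1,n,n)=\frac{a_n}{4(n+1)},\qquad
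T(n+1,n+1,n)=\frac{(2n+1)(3n+1)\,a_n}{32(n+1)^3}
\]
for $n\geq0$. The factors $uv(u+v)$ of the three steps from $(n,n,n)$ to $(n+1,n+1,n+1)$ are $2n^3$, $n(n+1)(2n+1)$ and $2(n+1)^3$. Hence, for every $n\geq0$, these steps weigh
\begin{equation}\label{diagonal}
a_n\left(\frac{2n^2}{3}+\frac{n(2n+1)}{4}+\frac{(2n+1)(3n+1)}{16}\right)
=\frac{a_n}{48}\,(74n^2+27n+3).
\end{equation}

The second path goes to $(N,N,0)$ inside the plane $k=0$, with weight $0$, and then climbs vertically by steps of weight $t_k=2N^3\,T(N,N,k)$. As the two paths weigh the same,
\begin{equation}\label{finite}
\frac{1}{48}\sum_{n=0}^{N-1}a_n\,(74n^2+27n+3)=t_0+t_1+\cdots+t_{N-1},
\qquad t_0=N^2\,\frac{\half_N^4}{N!^4}.
\end{equation}
Only $t_0$ matters for large $N$. Indeed, for $0\leq k<N$, formula (\ref{ratio}) gives
\[
\frac{t_{k+1}}{t_k}=\frac{\left(k+\frac12\right)^2(2N+k)}{(k+1)(N+k+1)^2}
\leq\frac{(k+1)(2N+k+1)}{(N+k+1)^2}=1-\frac{N^2}{(N+k+1)^2}\leq\frac34,
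\]
and the first of these ratios is $t_1/t_0=N/(2(N+1)^2)\leq 1/(2N)$. So the sum in (\ref{finite}) lies between $t_0$ and $t_0+4t_1\leq(1+2/N)\,t_0$. Wallis's formula
\[
\lim_{N\to\infty}N\,\frac{\half_N^2}{N!^2}=\frac1\pi
\]
says that $t_0\to1/\pi^2$, and we conclude that
\begin{equation}\label{main}
\boxed{\ \sum_{n=0}^{\infty}\left(\frac{27}{64}\right)^n
\frac{\half_n^3\left(\frac13\right)_n\left(\frac23\right)_n}{(1)_n^5}\,(74n^2+27n+3)=\frac{48}{\pi^2}.\ }
\end{equation}
This completes the proof of the main formula of \cite{guillera-new}.

\medskip

Guillera's proof in \cite{guillera-new} uses the method of Wilf and Zeilberger (WZ) \cite{wilf}. It rests on a computer-generated certificate containing a polynomial of degree five in two variables, an interchange of a limit with an infinite sum, and one of Ramanujan's series for $1/\pi$. Chu and Zhang \cite[Example 53]{chu-zhang} obtained (\ref{main}) by accelerating Dougall's well-poised series. Guillera \cite{guillera-dougall} then gave a WZ version of their derivation, using Zeilberger's algorithm and Carlson's theorem. The proof above needs none of these tools. The visible symmetry of (\ref{square}) replaces the verification of a certificate, the polynomial $74n^2+27n+3$ arises as a sum of three products, and the only limit is taken in the finite identity (\ref{finite}).

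The argument owes several ideas to earlier work. Summation along paths with path-independent weights is due to Gosper \cite{gosper} and Zeilberger \cite{zeilberger}, and diagonal paths are used in \cite{amdeberhan}. The function $96n^3\,T(n,n,k)$ is the first function $F(n,k)$ of \cite{guillera-new}. Thus (\ref{defT}) splits Guillera's variable $n$ into two, which brings out the symmetry in three variables. Finally, the weight of a path from the origin to $(i,j,k)$ is a multiple of the sum of the first $k$ terms of ${}_3F_2\left(\frac12,\frac12,i+j;i+1,j+1;1\right)$. Its symmetry in $i$ and $k$, which Section~1 proves directly, is a case of Bailey's extension of a formula of Ramanujan; see \cite[Chapter X]{bailey}, and \cite{zeng} for the history. We know of no earlier use of this symmetry to prove (\ref{main}).

\section{The identity among three series}
The versions of (\ref{main}) with a parameter, also given in \cite{guillera-new}, come from paths with other starting points. All the variables below are real and non-negative. By (\ref{square}), for $z>0$ the two steps from $(n,n,z)$ to $(n+1,n+1,z)$ weigh
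\[
H(n,z)=\frac z4\,(8n^2+6nz+2n+z)\,T(n,n,z).
\]
Since $\Gamma(z+a)\sim z^a\,\Gamma(z)$ as $z\to\infty$, we have
\begin{equation}\label{limH}
\lim_{z\to\infty}H(n,z)=b_n,\qquad\text{where}\quad
b_n=\frac{1}{4\pi}\,\frac{\half_n^3}{(1)_n^3}\,\frac{6n+1}{4^n}.
\end{equation}
Let $V(y,z)$ be the weight of the infinite vertical path from $(y,y,z)$, so that $V(0,z)=0$. For $y>0$, formula (\ref{ratio}) and two applications of the inequality of arithmetic and geometric means give
\[
\frac{T(y,y,z+1)}{T(y,y,z)}=\frac{\left(z+\frac12\right)^2(2y+z)}{(z+1)(y+z+1)^2}
\leq\frac{\left(z+\frac12\right)^2}{(z+1)(z+2)}\leq\frac{(z+1)^2}{(z+2)^2}.
\]
Consequently
\begin{equation}\label{boundV}
V(y,z)\leq 2y^3\,T(y,y,z)\sum_{l=0}^{\infty}\frac{(z+1)^2}{(z+1+l)^2}\leq 2y^3(z+2)\,T(y,y,z).
\end{equation}

Fix $x,k\geq0$, and let $D(n,k)$ be the weight of a path from $(n,n,n+k)$ to $(n+1,n+1,n+k+1)$. For integers $M\geq N\geq1$, go from $(x,x,x+k)$ to $(x+N,x+N,x+k+M)$, once diagonally and then vertically, and once vertically and then horizontally. Equating the weights and letting $M\to\infty$, we get from (\ref{limH})
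\[
\sum_{n=0}^{N-1}D(n+x,k)+V(x+N,x+k+N)=V(x,x+k)+\sum_{n=0}^{N-1}b_{n+x}.
\]
Along the diagonal path the ratio (\ref{ratio}) tends to $3/4$, so $T$ decays geometrically. By (\ref{boundV}), the second term on the left therefore tends to $0$ as $N\to\infty$, and
\begin{equation}\label{general}
\sum_{n=0}^{\infty}D(n+x,k)=V(x,x+k)+\sum_{n=0}^{\infty}b_{n+x}.
\end{equation}

For $x=0$ the right side is $\sum_{n\geq0}b_n$, whatever $k$ is, and for $k=0$ the left side is $1/\pi^2$ by (\ref{diagonal}) and (\ref{main}). Hence
\[
\sum_{n=0}^{\infty}48\,D(n,k)=\frac{48}{\pi^2}\quad(k\geq0),
\qquad\qquad
\sum_{n=0}^{\infty}\frac{\half_n^3}{(1)_n^3}\,\frac{6n+1}{4^n}=\frac4\pi.
\]
The first formula is the family in \cite[Section 2]{guillera-new}: written over a common denominator, $48\,D(n,k)=96n^3\,T(n,n,n+k)+48\,H(n,n+k+1)$ is the second function $G(n,k)$ there. The other formula is the series of Ramanujan which that paper takes as known.

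Now take $k=0$ and $x>0$ in (\ref{general}). Formula (\ref{diagonal}) holds for real $n$, and (\ref{ratio}) gives the terms of $V(x,x)$. We obtain the identity of \cite[Section 3]{guillera-new}:
\begin{multline}\label{three}
\frac1{48}\sum_{n=0}^{\infty}a_{n+x}\left(74(n+x)^2+27(n+x)+3\right)\\
=\frac1{4\pi}\sum_{n=0}^{\infty}\frac{\half_{n+x}^3}{(1)_{n+x}^3}\,\frac{6(n+x)+1}{4^{n+x}}
+2x^3a_x\sum_{l=0}^{\infty}\frac{\left(\frac12+x\right)_l^2(1+3x)_l}{(1+2x)_l^2\,(1+x)_l}\,\frac1{l+3x}.
\end{multline}
(In the arXiv version of \cite{guillera-new}, the exponent $n+x$ of $27/64$ on the left is misprinted as $n$.) Away from the poles of their terms, the three series converge locally uniformly in $x\in\mathbb{C}$, the first two geometrically and the last like $\sum l^{-2}$. So (\ref{three}) extends to complex $x$ by analytic continuation.

The second form of (\ref{three}) in \cite{guillera-new} follows, as it does there, on dividing by $a_x$ and substituting \cite[Identity 1]{guillera-ten}, which states that for $x>0$
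\[
\sum_{n=0}^{\infty}\frac{\left(\frac12+x\right)_n^3}{(1+x)_n^3}\,\frac{6(n+x)+1}{4^n}
=8x\sum_{n=0}^{\infty}\frac{\half_n^2}{(1+x)_n^2}.
\]
At $x=1/2$ this sum is $\pi^2/2$, the last sum in (\ref{three}) is $\frac23\cdot\frac{\pi^2}{6}$, and $a_{1/2}=6/\pi^4$. The right side of (\ref{three}) is then $1/(2\pi^2)+1/(6\pi^2)$, and we recover Guillera's companion series
\[
\sum_{n=0}^{\infty}\left(\frac{27}{64}\right)^n
\frac{(1)_n^3\left(\frac56\right)_n\left(\frac76\right)_n}{\left(\frac32\right)_n^5}\,(74n^2+101n+35)=\frac{16\pi^2}{3}.
\]

\end{document}
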